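\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[prop]{Definition}
\newtheorem{example}[prop]{Example}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\OO}{\mathcal O}
\newcommand{\cS}{\mathcal S}
\newcommand{\cV}{\mathcal V}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fd}{\mathfrak d}
\newcommand{\sm}{\mathrm{sm}}
\newcommand{\out}{\mathrm{out}}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Proj}{Proj}

\title[Flops of terminal threefolds]{Quantum cohomology is invariant under all flops of terminal threefolds}
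\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Chen, Li, Zhang and Zhao proved Ruan's conjecture for the flops over the singularities $\{xy=z^{2r}-t^2\}/\mu_r$. We prove it for every flop of threefolds with terminal singularities, for big quantum cohomology and for the primary Gromov--Witten invariants of all genera. Singularities that are not quotient singularities are allowed, and are treated by symplectic smoothing. In particular, any two birational minimal models of dimension three have the same quantum cohomology. The main step shows that every terminal flop deforms to disjoint Atiyah flops that miss the orbifold points. An example shows that our flop formula fails for isolated canonical quotient singularities.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{Previous results}
Li and Ruan \cite{LR} proved that a flop of smooth threefolds preserves quantum cohomology up to analytic continuation. Minimal models, however, usually have terminal singularities, and Ruan \cite{Ru} posed the problem of extending the result to them. The proposal in \cite{CR1} is to deform a terminal threefold to a symplectic orbifold and to use orbifold Gromov--Witten theory.

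Chen, Li, Zhang and Zhao \cite{CLZZ} treated the flops over
\[
W_r=\{xy-z^{2r}+t^2=0\}/\mu_r(a,-a,1,0).
\]
They proved the invariance of Ruan cohomology, which is the Chen--Ruan ring corrected by the exceptional curves only. Chen, Li and Zhao \cite{CLZ} extended this to the small quantum ring, for the same singularities. Ruan cohomology for other cyclic actions on the same hypersurface is studied in \cite{CLLZ}.

In other directions, invariance is known for simple flops of smooth varieties in any dimension \cite{LLW,ILLW}, and in toric settings \cite{CIJ,CCL}. Quantum periods of terminal Fano threefolds are compared in \cite{HSY}. To our knowledge, Ruan's problem was open for general terminal flops, even when both sides have only quotient singularities. We solve it for all terminal flops.

\subsection{Notation}
Homology has rational coefficients and cohomology has complex coefficients, unless stated otherwise. For a closed symplectic orbifold $M$ of real dimension six and $\alpha_i\in H^*_{CR}(M)$, put
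\[
\langle\alpha_1,\dots,\alpha_n\rangle^M_g=\sum_{\beta\in H_2(M)}\langle\alpha_1,\dots,\alpha_n\rangle^M_{g,\beta}\,q^\beta .
\]
As in \cite{CLZZ}, the coefficients are the primary symplectic orbifold invariants of \cite{CR2}. We do not treat descendants. We write $\alpha\cdot\gamma$ for the value on $\gamma\in H_2(M)$ of the untwisted degree two component of $\alpha$. Define $b_g$ by
\[
\sum_{g\ge0} b_gu^{2g-2}=(2\sin(u/2))^{-2},\qquad\text{so that } b_0=1,\ b_1=\tfrac1{12}.
\]

\begin{defn}\label{def:qe}
Let $\gamma_1,\dots,\gamma_k\in H_2(M)$ be nonzero classes, with repetitions allowed. We say that $M$ and $M'$ are \emph{quantum equivalent with walls} $\gamma_1,\dots,\gamma_k$ if there is a linear isomorphism $\phi:H^*_{CR}(M)\to H^*_{CR}(M')$ with the following properties. It preserves the grading, the untwisted sector, the unit, $c_1$ and the Poincar\'e pairing. After using $\phi$ to identify $H_2(M)$ with $H_2(M')$, we have
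\begin{multline}\label{eq:main}
\langle\alpha_1,\dots,\alpha_n\rangle^M_g-\langle\phi\alpha_1,\dots,\phi\alpha_n\rangle^{M'}_g\\
=b_g\sum_{j=1}^k\ \prod_{i=1}^n(\alpha_i\cdot\gamma_j)\sum_{d\in\Z}d^{\,2g-3+n}q^{d\gamma_j}
\end{multline}
for all $\alpha_i$, whenever $2g-2+n>0$. Here $0^0=1$.
\end{defn}

This relation is transitive: one composes the maps and concatenates the lists of walls. It implies equality after analytic continuation, in the following sense. Perturb the symplectic forms so that their classes vanish on no $\gamma_j$. Let $\Lambda$ and $\Lambda'$ be the two Novikov rings, regarded as subgroups of the group of all formal series $\sum a_\beta q^\beta$. The element $\Theta=\prod_j(1-q^{\gamma_j})$ is a unit in both. Hence the ring $R=(\Lambda\cap\Lambda')[\Theta^{-1}]$ embeds in both.

\begin{lemma}\label{lem:cont}
If \eqref{eq:main} holds, the two series on its left side are the images in $\Lambda$ and $\Lambda'$ of one element of $R$. In particular, the big quantum cohomology rings of $M$ and $M'$ are obtained by extension of scalars from one Frobenius algebra over $R[[\tau]]$, where $\tau$ denotes the bulk parameters.
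\end{lemma}

\begin{proof}
The series $\sum_{d\in\Z}d^mq^{d\gamma}$ is annihilated by $(1-q^\gamma)^{m+1}$. So the two series become equal after multiplication by $\Theta^{2g-2+n}$, and the common value lies in $\Lambda\cap\Lambda'$. The case $g=0$, $n\ge3$ gives the Taylor coefficients of the structure constants of the big quantum product.
\end{proof}

\subsection{Results}
Section~\ref{sec:def} defines terminal symplectic threefolds and their flops. These include all flops of projective terminal threefolds and all the symplectic flops constructed in \cite{CLZZ}. A terminal symplectic threefold $X$ determines a symplectic orbifold $X^{\sm}$, unique up to deformation. If $X$ has only quotient singularities, then $X^{\sm}=X$.

\begin{mainthm}\label{thm:A}
Let $X\to Z\leftarrow X^+$ be any flop of terminal symplectic threefolds.
\begin{enumerate}
\item Up to deformation, $(X^+)^{\sm}$ is obtained from $X^{\sm}$ by flopping disjoint $(-1,-1)$-curves $C_1,\dots,C_k$ that miss the orbifold locus.
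\item $X^{\sm}$ and $(X^+)^{\sm}$ are quantum equivalent with walls $\gamma_j=[C_j]$.
\item Suppose that $X$ is an orbifold. Then so is $X^+$. The three-point function of the Ruan cohomology of $X$, which is the sum over all classes in the span of the contracted curves, equals
\begin{equation}\label{eq:ruan}
\langle\alpha_1,\alpha_2,\alpha_3\rangle^X_{0,0}+\sum_{j=1}^k\ \prod_{i=1}^3(\alpha_i\cdot\gamma_j)\,\frac{q^{\gamma_j}}{1-q^{\gamma_j}} .
\end{equation}
The map $\phi$ is an isomorphism of Ruan cohomology rings. On the untwisted sector it is the usual identification given by the common open subset of $X$ and $X^+$.
\end{enumerate}
\end{mainthm}

For the germs $W_r$, part (3) is \cite[Theorem~1.3]{CLZZ}, and the case $(g,n)=(0,3)$ of part (2) is the main theorem of \cite{CLZ}.

\begin{mainthm}\label{thm:B}
Let $X$ and $X'$ be $K$-equivalent projective threefolds with $\Q$-factorial terminal singularities, for example two birational minimal models. Then $X^{\sm}$ and $(X')^{\sm}$ are quantum equivalent. In particular, their big quantum cohomology rings are isomorphic after analytic continuation.
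\end{mainthm}

The paper \cite{CLZZ} also asks how the invariants change under orbi-conifold transitions. The same method answers this for all terminal singularities, extending the smooth case in \cite{LR}.

\begin{mainthm}\label{thm:C}
In the setting of Theorem~\ref{thm:A}, there is a surjection $\pi:H_2(X^{\sm})\to H_2(Z^{\sm})$ whose kernel is spanned by the $\gamma_j$. There is a degree-preserving linear map $\psi$ to $H^*_{CR}(X^{\sm})$, defined on all summands of $H^*_{CR}(Z^{\sm})$ except the untwisted $H^3$, such that for all $g,n$ and all $\beta\ne0$,
\[
\langle\alpha_1,\dots,\alpha_n\rangle^{Z^{\sm}}_{g,\beta}=\sum_{\pi(\beta')=\beta}\langle\psi\alpha_1,\dots,\psi\alpha_n\rangle^{X^{\sm}}_{g,\beta'} .
\]
The sum has finitely many nonzero terms.
\end{mainthm}

Proposition~\ref{prop:sharp} shows that \eqref{eq:main} can fail for a flop of threefolds with isolated canonical quotient singularities.

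\subsection{Method}
The main new step is Proposition~\ref{prop:local}. A flop of smooth threefolds is known to deform to Atiyah flops. One way to see this is to perturb an arc in the deformation space of a Du Val singularity; see \cite{Fr,BKL}. We do this equivariantly on the index-one cover, using an anticanonical Du Val section. The group acts freely on the punctured arc. It acts symplectically on the central surface, and this lets us move the centre of the arc off the discriminant. The flopping curves then separate from the orbifold points, so the orbifold localization computations of \cite{CLZ} are not needed.

The gluing of symplectic forms follows \cite{STY,CLZZ}. The dimension count in Section~\ref{sec:nodal} is that of \cite{LR}.

\section{Terminal symplectic threefolds}\label{sec:def}

\subsection{Germs}
Let $(V,p)$ be a three-dimensional terminal germ of index $r$. We use the following facts \cite[\S\S3, 6]{Re}.
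\begin{itemize}
\item[(T1)] $V=\tilde V/G$, where $G=\mu_r$ acts freely off the origin of the index-one cover $\tilde V$. This cover is a smooth or isolated compound Du Val hypersurface $\{F=0\}\subset\C^4$. The action is linear and $F$ is an eigenfunction.
\item[(T2)] $\tilde V$ has a $G$-equivariant smoothing, with trivial action on the base.
\item[(T3)] Some $D\in|-K_V|$ through $p$ has at worst a Du Val singularity.
\end{itemize}

A \emph{deformation} of $V$ over a ball $B\subset\C^m$ is the quotient by $G$ of a flat equivariant deformation of $\tilde V$, with $G$ acting trivially on $B$. By lifting the coordinates and the equation to eigenfunctions, it can be written as
\[
\{F(x)+H(x,s)=0\}/G,\qquad H(x,0)=0,
\]
where $H$ has the same character as $F$. We shrink $B$ whenever necessary.

A two-form on $V$, or on a deformation of $V$, is called \emph{K\"ahler} if on the cover it is $i\partial\bar\partial$ of the restriction of a smooth strictly plurisubharmonic function on the ambient space.

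\subsection{Smoothings}
\begin{defn}
A \emph{terminal symplectic threefold} is a compact Hausdorff space $Z$ with a finite subset $\Sigma$ and the following structure. The complement $Z\setminus\Sigma$ is an effective six-dimensional orbifold with a symplectic form $\omega$. A neighbourhood of each $p\in\Sigma$ is identified, smoothly away from $p$, with a terminal germ on which $\omega$ is K\"ahler.
\end{defn}

The orbifold structure away from $\Sigma$ is arbitrary. The symplectic orbi-conifolds of \cite{CLZZ} are examples. So is any projective terminal threefold, with $\Sigma$ its singular set. To get a K\"ahler form, add to the Fubini--Study form a small multiple of $i\partial\bar\partial$ of a cut-off of $|x|^2$ near each singular point. The K\"ahler forms on such a threefold form a convex set.

A \emph{deformation} of $(Z,\omega)$ is a proper family $\cZ\to B$ with central fibre $Z$, together with a closed two-form $\Omega$ on $\cZ$ restricting to $\omega$. Near $\Sigma$, the family must be a deformation of the germs and $\Omega$ must be K\"ahler. Elsewhere, the family must be locally the product of an orbifold chart with $B$. For small $B$ the form $\Omega$ is nondegenerate on every fibre.

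The \emph{discriminant} is the set of $s$ for which one of the local hypersurfaces $\{F+H(\cdot,s)=0\}$ is singular. It is analytic, since the relative singular locus is finite over $B$. The deformation is a \emph{smoothing} if the discriminant is a proper subset. The fibres outside it are symplectic orbifolds.

\begin{lemma}\label{lem:smooth}
\begin{enumerate}
\item Any deformations of the germs $(Z,p)$, $p\in\Sigma$, over a common ball extend to a deformation of $(Z,\omega)$. In particular, smoothings exist.
\item The fibres of all smoothings over small parameters outside the discriminant are deformation equivalent symplectic orbifolds. Their class, denoted $Z^{\sm}$, does not change when $\omega$ moves along a line segment of symplectic forms that are K\"ahler near $\Sigma$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Fix a small $\varrho>0$. In each local family, the shell $\{\varrho\le|x|\le2\varrho\}$ is a smooth fibre bundle over $B$. Trivialize it, using the identity over $0$. Let $Z^{\out}$ be the complement in $Z$ of the sets $\{|x|<\varrho\}$. Use the trivializations to glue the local families $\{|x|\le2\varrho\}$ to $Z^{\out}\times B$.

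Let $\varphi$ be an invariant local potential of $\omega$. Take the form $i\partial\bar\partial(\varphi+|s|^2)$ on the local family, and the pull-back of $\omega$ on $Z^{\out}\times B$. On the shell, their difference restricts to zero on the central fibre. By the Poincar\'e lemma in the $B$-direction, it is $d\theta$ for a form $\theta$ that also restricts to zero there. Cutting off $\theta$ patches the two forms without changing $\omega$. Smoothings now exist by (T2).

(2) In a given smoothing, the complement of the discriminant is connected. Over it the family is a locally trivial family of orbifolds with a fibrewise symplectic form. So these fibres are deformation equivalent.

Next let $\Omega_0,\Omega_1$ be two forms on the same family, and suppose that the segment joining their restrictions to $Z$ consists of symplectic forms. The forms $(1-u)\Omega_0+u\Omega_1$ are K\"ahler on a fixed neighbourhood of $\Sigma$ in $\cZ$. By compactness they are fibrewise nondegenerate outside it, for small $s$. So $\Omega_0$ and $\Omega_1$ give the same class.

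By Ehresmann's theorem, the family underlying any deformation arises from the gluing in (1). Two trivializations of a shell differ by an isotopy. So this family depends, up to isomorphism, only on the deformations of the germs.

Finally, take two smoothings, with local equations $F+H_1(x,s_1)$ and $F+H_2(x,s_2)$. Apply (1) to $F+H_1+H_2$ over $B_1\times B_2$. The result is a smoothing that contains both given families. By the previous paragraphs, they give the same class.
\end{proof}

If all points of $\Sigma$ are quotient singularities, their index-one covers are smooth. The trivial family is then a smoothing, so $Z^{\sm}=Z$.

\subsection{Flops}
We use the following standard facts about a normal germ $V$. Let $X\to V$ be a small projective morphism from a normal space, with relatively ample class $A\in\Cl(V)_\Q$. Then
\begin{equation}\label{eq:proj}
X=\Proj_V\bigoplus_n\OO_V(nA),
\end{equation}
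where $n\ge0$ runs over the sufficiently divisible integers. So $X$ is determined by the ray of $A$, and automorphisms of $V$ that fix $A$ lift to $X$. Also, pull-back by a finite surjection of normal germs is injective on $\Cl_\Q$.

Let $Z$ be a terminal symplectic threefold. Let $f:X\to Z$ be an isomorphism over $Z\setminus\Sigma$, and a small projective morphism from a normal space over each germ $(Z,p)$. Since $f$ is small, it is crepant and $X$ is terminal over these germs. Assume that some $\eta\in H^2(X;\Q)$ is positive on every contracted curve. This is necessary for $X$ to have a symplectic form positive on those curves.

Terminal singularities are rational. So, by the exponential sequence, $\eta=c_1(A_p)$ near $f^{-1}(p)$ for a relatively ample class $A_p\in\Cl(Z,p)_\Q$.

\begin{defn}
The \emph{flop} $f^+:X^+\to Z$ is given over each germ by the small projective morphism with relatively ample class $-A_p$.
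\end{defn}

By \cite[Theorem~2.4]{Ko}, the flop exists and has the same analytic singularities as $X$.

Let $\sigma$ be a closed two-form on $X$ that is K\"ahler near $f^{-1}(\Sigma)$. Then $f^*\omega+\epsilon\sigma$ is K\"ahler near $f^{-1}(\Sigma)$ for all $\epsilon>0$. It is nondegenerate elsewhere for all sufficiently small $\epsilon$. We call the forms with such $\epsilon$ \emph{adapted}; this is the construction used in \cite[\S5.2]{CLZZ}. The set of possible $\sigma$ is convex, so any two adapted forms are joined by a chain of segments of symplectic forms. Hence they define the same $X^{\sm}$. Adapted forms exist on both $X$ and $X^+$ by Proposition~\ref{prop:global} below.

\section{The local deformation theorem}

A \emph{node} is a germ $\{w_1w_4=w_2w_3\}\subset\C^4$, with no group quotient.

\begin{prop}\label{prop:local}
Let $V$ be a three-dimensional terminal germ. Let $X\to V\leftarrow X^+$ be small projective morphisms from normal spaces, with relatively ample classes $A$ and $-A$. There are a deformation $\cV\to B$ and projective morphisms $\cX\to\cV\leftarrow\cX^+$ with the following properties.
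\begin{enumerate}
\item The central fibre is the given diagram. At each point of $X$ and $X^+$, the families $\cX$ and $\cX^+$ are deformations of the germ.
\item $\cX$ and $\cX^+$ carry K\"ahler forms whose classes on the central fibres are $c_1(A)$ and $c_1(-A)$.
\item For almost every $s\in B$, the cover $\tilde V_s$ is smooth apart from finitely many nodes, which $G$ permutes freely. The maps $X_s\to V_s\leftarrow X_s^+$ are isomorphisms away from the resulting nodes of $V_s$. Over each node they are its two different small resolutions.
\end{enumerate}
\end{prop}

\subsection{Facts on Du Val singularities}
Let $S=\{F_0=0\}\subset\C^3$ be a Du Val singularity, with $F_0$ quasi-homogeneous. Let $m_i$ be a monomial basis of its Tjurina algebra, and let
\[
\cS=\Big\{F_0+\sum t_im_i=0\Big\}\longrightarrow T
\]
be the miniversal deformation. Let $\varpi$ be the relative two-form obtained as the residue of $dx_1dx_2dx_3$. Let $Y_0\to S$ be the minimal resolution. Its exceptional curves are the simple roots of a root system with Weyl group $W$ and weight lattice $L=H^2(Y_0;\Z)$. A subscript on $\cS$ denotes base change.

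The following facts are the classical theory of simultaneous resolution. See \cite{Sl}, \cite{Pi} and \cite[Theorem~1]{KM}, and see \cite{Lo} or \cite[\S3]{Na} for the period map.
\begin{itemize}
\item[(D1)] $T=\fh/W$, where $\fh$ is the reflection representation, and there is a projective simultaneous resolution $\cY\to\cS_\fh$. The period map
\[
v\longmapsto[\varpi_v]\in H^2(Y_v)=H^2(Y_0)
\]
identifies $\fh$ with $L\otimes\C$. The fibre of $\cS_\fh$ over $v$ is smooth if and only if $v$ lies on no root hyperplane. If $v$ lies on exactly one, the fibre has a single singular point, of type $A_1$.
\item[(D2)] $\Cl(\cS_\fh)=\Pic(\cY)=L$. The group $W$ acts on it in the standard way, and the ample cone of $\cY$ is the dominant chamber.
\item[(D3)] Let $\lambda\in L_\Q$ have stabilizer $W_\lambda$, and let $B=\fh/W_\lambda$, which is smooth. There is a small projective morphism $\cY_\lambda\to\cS_B$ with a relatively ample class that pulls back to $\lambda\in\Cl(\cS_\fh)_\Q$. The space $\cY_\lambda$ is smooth, and it is flat over $B$. Its fibres are normal crepant partial resolutions of the fibres of $\cS_B$.
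\end{itemize}
Fact (D3) is usually stated for dominant $\lambda$. The general case follows by applying an element of $W$. Note that $\lambda$ and $-\lambda$ give the same $B$.

\subsection{Proof of Proposition~\ref{prop:local}}
If $\tilde V$ is smooth, then $V$ is $\Q$-factorial and $X=V=X^+$, so the trivial family works. Assume that $\tilde V$ is singular.

Let $\tilde X$ be the normalization of $X\times_V\tilde V$, so that $X=\tilde X/G$. Since $K_X$ is the pull-back of $K_V$, this is the cyclic cover given by a trivialization of $rK_X$. Its germs are therefore the index-one covers of the germs of $X$. The map $\tilde X\to\tilde V$ is small and projective, and the pull-back $\tilde A$ of $A$ is a $G$-invariant relatively ample class. The same holds for $\tilde X^+$ and $-\tilde A$.

\smallskip
\emph{Step 1: an equivariant family of surfaces.}
Take $D$ as in (T3). Its preimage $S\subset\tilde V$ is a Cartier divisor $\{z=0\}$, where $z$ is an eigenfunction with character $\chi$. The character $\chi$ is faithful. Indeed, if $\chi^k=1$, then $z^k$ descends to $V$, so $kK_V$ is Cartier and $r$ divides $k$. Thus $z:\tilde V\to\Delta$ is an equivariant map to a disc, and
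\begin{equation}\label{eq:free}
G\text{ acts freely on }\Delta\setminus\{0\}.
\end{equation}

The surface $S$ is Cohen--Macaulay and smooth off the origin, hence normal. The cover $S\to D$ is unramified off the origin. Writing $D=\C^2/\Gamma$ with $\Gamma\subset SL_2(\C)$, we get $S=\C^2/\Gamma'$ and $G=\Gamma/\Gamma'$. So $S$ is Du Val, and $G$ preserves its symplectic form. The surface $S$ is singular because $\tilde V$ is. After shrinking, $z$ is a submersion off the origin.

Embed $S$ in $\C^3$ by homogeneous eigenfunctions $x_1,x_2,x_3$. Let $G$ act on the $t_i$ so that $F_0+\sum t_im_i$ is an eigenfunction. Then $G$ acts on $\cS\to T$. It multiplies $\varpi$ by a character. This character is trivial, because $G$ preserves $\varpi$ on the central fibre.

We claim that $\tilde V\cong c^*\cS$ equivariantly, for an equivariant arc $c:\Delta\to T$. Lift the $x_j$ to eigenfunctions on $\tilde V$. Then $\tilde V=\{F(x,z)=0\}$ for an eigenfunction $F$ with $F(x,0)=F_0$. Put $\Phi=F+\sum t_im_i$. By the preparation theorem, the $m_i$ generate $\C\{x,z,t\}/(\Phi,\partial_x\Phi)$ over $\C\{z,t\}$. Expressing $\partial_z\Phi$ in these generators gives a vector field
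\[
\xi=\partial_z-\sum_i e_i(z,t)\,\partial_{t_i}-\sum_j a_j(x,z,t)\,\partial_{x_j}
\]
tangent to $\{\Phi=0\}$. By averaging, we may assume that $\xi$ has the same character as $\partial_z$. Its flow for time $-z$ is then an equivariant map $\{\Phi=0\}\to\cS$. This map covers a map $\Delta\times T\to T$ and is an isomorphism on fibres. Restricting to $t=0$ proves the claim.

\smallskip
\emph{Step 2: $G$ acts on $\fh$ and fixes a regular vector.}
Each $g\in G$ preserves the discriminant in $T$, along which $\fh\to T$ has ramification index two. Pull back the cover $\fh\to T$ along $\fh\to T\xrightarrow{g}T$ and normalize. The result is a cover of $\fh$ that is unramified in codimension one. By purity it is trivial, so $g$ lifts to $\fh$. The pairs consisting of an element of $G$ and a lift form an extension
\[
1\to W\to\hat G\to G\to1 ,
\]
which acts on $\cS_\fh$.

The action of $\hat G$ on $\Cl(\cS_\fh)=L$ normalizes $W$, so it permutes the chambers. Since $W$ acts simply transitively on chambers, the stabilizer of the dominant chamber maps isomorphically onto $G$. We identify it with $G$.

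This group fixes an ample class of $\cY$, namely the sum of any orbit of ample classes. By \eqref{eq:proj} it acts on $\cY$. It preserves $\varpi$, so the period isomorphism $\fh\cong H^2(Y_0)$ is $G$-equivariant. The action on $Y_0$ permutes the exceptional curves. Hence $G$ fixes the vector $\rho\in\fh$ that has degree one on each of them. This vector lies on no root hyperplane.

\smallskip
\emph{Step 3: an equivariant arc that classifies the flop.}
After a base change $z=u^m$, the arc $c$ lifts to an arc $\tilde c:\Delta'\to\fh$. Put
\[
V'=\tilde V\times_\Delta\Delta'=\tilde c^{\,*}\cS_\fh .
\]
This is an isolated compound Du Val singularity. It has the small resolution $\tilde c^{\,*}\cY$, whose exceptional curves are those of $Y_0$. By the exponential sequence, $\Cl(V')=\Pic(\tilde c^{\,*}\cY)=L$. So the restriction map $\Cl(\cS_\fh)\to\Cl(V')$ is an isomorphism. It is given by pulling back line bundles from the locus where $\cS_\fh\to\fh$ is smooth, so it is compatible with automorphisms of the families.

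Let $\lambda\in L_\Q$ correspond to the pull-back of $\tilde A$ to $V'$. Replacing $\tilde c$ by a $W$-translate, we may assume that $\lambda$ is dominant.

Let $g\in G$ and let $\zeta^m=\chi(g)$. The arcs $\tilde c(\zeta u)$ and $g\tilde c(u)$ have the same projection to $T$. Hence
\begin{equation}\label{eq:arc}
\tilde c(\zeta u)=wg\,\tilde c(u)
\end{equation}
for some $w\in W$ independent of $u$. The map $V'\to\cS_\fh$ therefore intertwines the automorphism $(g,\zeta)$ of $V'$ with $wg$. The former fixes the pull-back of $\tilde A$, so $wg\lambda=\lambda$. Now $g\lambda$ and $\lambda$ are dominant and $W$-conjugate, hence equal. We conclude that
\[
g\lambda=\lambda\qquad\text{and}\qquad w\in W_\lambda .
\]

It follows that $G$ normalizes $W_\lambda$, and so acts on $B=\fh/W_\lambda$ and on $\cS_B$. By \eqref{eq:proj} it acts on $\cY_\lambda$ and on $\cY_{-\lambda}$. Equation \eqref{eq:arc} with $g=1$ shows that $\tilde c$ descends to an arc $\nu:\Delta\to B$. With general $g$, it shows that $\nu$ is equivariant.

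The spaces $\nu^*\cY_{\pm\lambda}$ are flat over $\Delta$ with normal fibres, so they are normal. They are projective over $\nu^*\cS_B=\tilde V$ and isomorphic to it off the origin. Their fibres over the origin have dimension at most one. Their relatively ample classes are $\pm\tilde A$, as one checks after pulling back to $V'$. By \eqref{eq:proj},
\[
\nu^*\cY_\lambda=\tilde X,\qquad \nu^*\cY_{-\lambda}=\tilde X^+ .
\]
These identifications are equivariant, since they are so off the origin.

\smallskip
\emph{Step 4: perturbing the arc.}
Choose coordinates on $B$ in which $G$ acts linearly. Write $s\in B$ as $s_0+\dots+s_{r-1}$, with $s_k$ in the $\chi^k$-eigenspace. Put
\[
\nu_s(z)=\nu(z)+\sum_{k=0}^{r-1}z^ks_k .
\]
Each $\nu_s$ is an equivariant arc. Pull back $\cY_\lambda\to\cS_B\leftarrow\cY_{-\lambda}$ by the map $(z,s)\mapsto\nu_s(z)$. Divide by $G$, which acts trivially on the parameter $s$. This defines $\cX\to\cV\leftarrow\cX^+$ over a small ball in $B$.

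Property (1) follows from Step 3 and flatness. For (2), use a multiple of the ample class to embed the pulled-back family in $\PP^N\times\C^4\times B$. Restrict the product K\"ahler form, average it over $G$, and rescale.

Let $\fd\subset B$ be the image of the root hyperplanes. Let $\fd^\circ$ be the image of the points that lie on exactly one of them. Then $\fd^\circ$ is a smooth hypersurface, and $\fd\setminus\fd^\circ$ has codimension at least two in $B$. For almost every $s$ we have:
\begin{itemize}
\item[(a)] $\nu_s(0)\notin\fd$. Indeed, $\nu_s(0)=s_0$ ranges over a neighbourhood of $0$ in the linear space $B^G$. By Step 2, this space contains the image of $\C\rho$, so it is not contained in $\fd$.
\item[(b)] On $\Delta\setminus\{0\}$, the arc $\nu_s$ misses $\fd\setminus\fd^\circ$ and is transverse to $\fd^\circ$. Indeed, for $z\ne0$ the map $s\mapsto\nu_s(z)$ is a submersion. So parametric transversality applies to each stratum of $\fd$.
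\end{itemize}

\smallskip
\emph{Step 5: the general fibre.}
Fix $s$ satisfying (a) and (b). Where $\nu_s(z)\notin\fd$, the space $\tilde V_s$ is smooth and both modifications are isomorphisms.

Consider a point of $\fd^\circ$ that comes from the hyperplane of a root $\alpha$. Near the singular point of the fibre, $\cS$ has the equation $y_1^2+y_2^2+y_3^2=\delta$. Here $\delta=\alpha^2$ is a reduced local equation of the discriminant in $T$. Let $b$ be a local coordinate on $B$ defining $\fd$. There are two cases.

If the reflection in $\alpha$ lies in $W_\lambda$, we can take $\delta=b$. Then $\cS_B$ is smooth, so the small morphisms to it are isomorphisms. The pull-back to a transverse arc is also smooth.

Otherwise we can take $\delta=b^2$. Then $\cS_B$ is locally the product of a node and a polydisc, and its local class group is $\Z$. The spaces $\cY_{\pm\lambda}$ are smooth and have opposite ample classes. So they are the products of the polydisc with the two different small resolutions of the node. The pull-back to a transverse arc is a node with its two small resolutions.

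By (a), every node lies over $z\neq0$. By \eqref{eq:free}, $G$ permutes the nodes freely. This proves (3). \qed

\section{Reduction to nodes}

\begin{prop}\label{prop:global}
Let $X\to Z\leftarrow X^+$ be a flop of terminal symplectic threefolds. Then $X$ and $X^+$ have adapted forms. There is a terminal symplectic threefold $N$, whose distinguished points are all nodes, with the following properties.
\begin{enumerate}
\item $X^{\sm}$ and $(X^+)^{\sm}$ are represented by small resolutions $M$ and $M^+$ of the nodes of $N$, with adapted forms. The two resolutions differ at every node.
\item $N^{\sm}=Z^{\sm}$.
\end{enumerate}
\end{prop}

\begin{proof}
Apply Proposition~\ref{prop:local} at each $p\in\Sigma$ with $A=A_p$. Let $B$ be a ball in the product of the bases. Lemma~\ref{lem:smooth}(1) gives a deformation $(\cZ,\Omega)$ of $Z$. The local modifications are isomorphisms over the shells, so they give global maps $f:\cX\to\cZ$ and $f^+:\cX^+\to\cZ$.

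Represent $\eta|_{Z\setminus\Sigma}$ by a closed form $\sigma_0$, and pull it back to $Z^{\out}\times B$. On each shell it is cohomologous to the K\"ahler form of Proposition~\ref{prop:local}(2). This is because both represent $c_1(A_p)$ over $0$ and $B$ is contractible. Patching gives a closed form $\sigma$ on $\cX$ that is K\"ahler on a neighbourhood of $f^{-1}(\Sigma)$ in $\cX$. Using $-\sigma_0$ gives such a form $\sigma^+$ on $\cX^+$.

The form $f^*\Omega+\epsilon\sigma$ is K\"ahler on a fixed neighbourhood of $f^{-1}(\Sigma)$ for all $\epsilon>0$. After shrinking $B$, it is fibrewise nondegenerate elsewhere for all small $\epsilon$, uniformly in $s$. The same holds on $\cX^+$. On the central fibres these forms are adapted. By Proposition~\ref{prop:local}, they make $\cX$ and $\cX^+$ into smoothings of $X$ and $X^+$.

Take a small $s$ that satisfies Proposition~\ref{prop:local}(3) at every $p$. Put $N=Z_s$, $M=X_s$ and $M^+=X^+_s$. This proves (1).

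For (2), let $F+H(x,s)$ be the local equations of $\cZ$, and let $F+H'(x,s')$ be local smoothings of $Z$. The equations $F+H+H'$ define a smoothing of $Z$ over $B\times B'$. The construction of Lemma~\ref{lem:smooth}(1) can be chosen to extend $(\cZ,\Omega)$. The discriminant is nowhere dense, so the germ of this family at $(s,0)$ is also a smoothing of $N$.
\end{proof}

\section{Nodal flops of symplectic orbifolds}\label{sec:nodal}

This section adapts the argument of \cite{LR} to orbifolds, and keeps track of the degree zero terms in every genus. Let $M\xrightarrow{f}N\leftarrow M^+$ be as in Proposition~\ref{prop:global}. Let $C_j$ and $C_j^+$ be the exceptional curves, and let $U$ be their common complement. The whole orbifold locus lies in $U$.

\subsection{Input from Gromov--Witten theory}
We use the following results.
\begin{itemize}
\item[(G1)] The invariants are unchanged by symplectic deformation. For $\beta\neq0$, an untwisted insertion of degree $0$ or $1$ makes the invariant vanish. An untwisted insertion $\alpha$ of degree $2$ can be removed at the cost of a factor $\alpha\cdot\beta$. See \cite{CR2}.
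\item[(G2)] The degeneration formula for a symplectic cut \cite{LR,CLSZ}. Sum the invariants over the classes with a given image in the cut space. The result is a finite sum over connected bipartite graphs. Each vertex contributes a connected relative invariant of one piece, and each edge inserts dual classes from the divisor. A graph with one vertex has coefficient one. The relative invariants are unchanged by symplectic deformation of the pair. We need only divisors that miss the orbifold locus.
\item[(G3)] The genus $g$, degree $d$ covers of a $(-1,-1)$-curve contribute $b_gd^{2g-3}$ \cite{FP}.
\end{itemize}

\subsection{The map $\phi$}
The curves $C_j$ have real codimension four. So $H^i(M)\to H^i(U)$ is bijective for $i\le2$ and injective for $i=3$. Dually, $H^i_c(U)\to H^i(M)$ is bijective for $i\ge4$ and surjective for $i=3$. In particular, $H^3(M)$ is the image of $H^3_c(U)$ in $H^3(U)$.

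The same holds for $M^+$, and the twisted sectors of both orbifolds are those of $U$. This defines an isomorphism $\phi:H^*_{CR}(M)\to H^*_{CR}(M^+)$. It commutes with restriction to $U$ and with extension by zero from $U$. It preserves the grading, the unit and $c_1$. It preserves the pairing, since one of any two untwisted classes of complementary degrees has compact support in $U$.

Under $H_2(M)=H_2(U)=H_2(M^+)$, we have $\gamma_j:=[C_j]=-[C_j^+]$. For classes in $H^2(M)$,
\begin{align}
\int_M\alpha_1\alpha_2\alpha_3-\int_{M^+}\phi\alpha_1\,\phi\alpha_2\,\phi\alpha_3&=\sum_j\prod_{i=1}^3(\alpha_i\cdot\gamma_j),\label{eq:cubic}\\
\int_Mc_2\,\alpha-\int_{M^+}c_2\,\phi\alpha&=-2\sum_j\alpha\cdot\gamma_j.\label{eq:c2}
\end{align}
To see this, let $p$ and $p_+$ be the maps from the common blow-up, with exceptional divisors $E_j\cong\PP^1\times\PP^1$. Then
\[
p_+^*\phi\alpha=p^*\alpha+\sum_j(\alpha\cdot\gamma_j)E_j,\qquad E_j^3=2,\qquad p^*\alpha\cdot E_j^2=-\alpha\cdot\gamma_j .
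\]
Cubing and polarizing gives \eqref{eq:cubic}. Since $c_1\cdot\gamma_j=0$, the second Chern class of the blow-up equals both $p^*(c_2+\sum[C_j])$ and $p_+^*(c_2+\sum[C_j^+])$. Pairing with $p^*\alpha$ gives \eqref{eq:c2}.

By \eqref{eq:c2}, the number $\int c_1c_2$ is the same on $M$ and $M^+$. So is $\int c_3$, since each blow-up increases it by two for every curve.

\subsection{Class zero}
The moduli space of constant maps splits into two open and closed parts, according to whether the monodromy is trivial.

Maps with nontrivial monodromy land in the orbifold locus. Near that locus we may use the same almost complex structure on $M$ and $M^+$, because both forms are close to $\omega_N$ there. The insertions also agree there. So this part contributes equally on both sides.

The part with trivial monodromy is $\overline{\mathcal M}_{g,n}\times M$, and all its markings are untwisted. Its virtual class is the Euler class of $\mathbb E^\vee\boxtimes TM$, where $\mathbb E$ is the Hodge bundle. As usual, it contributes only in three cases:
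\begin{itemize}
\item $\int\alpha_1\alpha_2\alpha_3$, for $(g,n)=(0,3)$;
\item $-\frac1{24}\int c_2\,\alpha_1$, for $(g,n)=(1,1)$;
\item a universal multiple of $\int(c_3-c_1c_2)$, for $g\ge2$ and $n=0$.
\end{itemize}
A triple product with a factor of degree at least three is computed in $U$, so $\phi$ preserves it. By \eqref{eq:cubic} and \eqref{eq:c2}, for $2g-2+n>0$ we get
\begin{equation}\label{eq:zero}
\langle\vec\alpha\rangle^M_{g,0}-\langle\phi\vec\alpha\rangle^{M^+}_{g,0}=
\begin{cases}
b_g\sum_j\prod_i(\alpha_i\cdot\gamma_j)&\text{if }2g-3+n=0,\\
0&\text{otherwise.}
\end{cases}
\end{equation}

\subsection{A common symplectic cut}\label{sec:cut}
We first make the forms standard. At a node, subtract a pluriharmonic polynomial from the potential $\varphi$ of $\omega_N$, so that $\varphi(0)=0$ and $\varphi\ge c|w|^2$ near $0$ for some $c>0$. For small $\delta>0$, take the regularized maximum of $\varphi$ and $\delta(1+|w|^2)$. It is strictly plurisubharmonic. It equals the second function near $0$, and it equals $\varphi$ near the boundary of a small ball. This gives a symplectic form $\omega'_N$ that is a multiple of the flat form near each node. The segment from $\omega_N$ to $\omega_N'$ consists of symplectic forms.

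Near $C_j$, the space $M$ is a complex submanifold of $\C^4\times\PP^1$. Change $\sigma$ by an exact form to a form $\sigma'$ that, near each $C_j$, is a positive multiple of the pull-back of the Fubini--Study form of $\PP^1$. For small $\epsilon$, the segment from $f^*\omega_N+\epsilon\sigma$ to $f^*\omega_N'+\epsilon\sigma'$ is K\"ahler near the $C_j$ and nondegenerate elsewhere. So we may use the latter form on $M$.

The circle action $w\mapsto e^{i\theta}w$ is Hamiltonian near each node, with Hamiltonian a multiple of $|w|^2$. Cut $(N,\omega'_N)$ along small level sets. Call the outer piece $(Y,\omega_Y)$. It contains a divisor $E=\bigsqcup E_j$, with $E_j\cong\PP^1\times\PP^1$, and $Y\setminus E$ is diffeomorphic to $U$.

Now cut $M$ along the same hypersurfaces. The form $\sigma'$ is basic for the circle action, so the Hamiltonian is unchanged. The outer piece is $(Y,\omega_Y+\epsilon\sigma')$. Letting $\epsilon\to0$ deforms it to $(Y,\omega_Y)$, and $E$ stays symplectic. The same applies to $M^+$. Hence the two cuts have the same outer pair $(Y,E)$, up to deformation.

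Each inner piece $P_j\subset\PP^4\times\PP^1$ is a small resolution of the projective quadric cone, with a K\"ahler form. The divisor $E_j$ is its hyperplane section at infinity, and $c_1(P_j)=3[E_j]$.

\subsection{Nonzero classes}\label{sec:nonzero}
Let $\beta\ne0$. Suppose first that each $\alpha_i$ is twisted, or is untwisted of degree at least three. Represent these classes by forms with compact support in $Y\setminus E$. The same forms represent the $\phi\alpha_i$.

Apply (G2). The Leray sequence of the collapsing map $M\to Y\cup\bigcup P_j$ gives an exact sequence
\[
H^2\Big(Y\cup\bigcup P_j\Big)\to H^2(M)\to H^1(E)=0 .
\]
So the collapsing map is injective on $H_2$, and (G2) computes the invariant of the single class $\beta$.

All markings lie on vertices of type $Y$, because the insertions vanish on the $P_j$. Consider a vertex of type $P_j$ with $\ell\ge1$ edges and total contact order $d\ge\ell$. In any genus, its moduli space has complex virtual dimension
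\[
3d+\ell-d=2d+\ell>2\ell=\dim_\C E_j^{\,\ell}.
\]
Its only insertions are pulled back from $E_j^{\,\ell}$, so its contribution vanishes. Hence only graphs with one vertex contribute.

Since $H_1(E)=0$, the classes in $H_2(Y)$ with intersection number zero against every $E_j$ form a copy of $H_2(U)$. So a single vertex of type $Y$ contributes the relative invariant of $(Y,E)$ with no contact points in the class $\beta\in H_2(U)$. Call it $I_{g,\beta}(\vec\alpha)$. Computing it with the form $\omega_Y$ shows that
\begin{equation}\label{eq:energy}
I_{g,\beta}=0\qquad\text{if }\beta\ne0\text{ and }[\omega_N]\cdot\beta\le0 .
\end{equation}

A single vertex of type $P_j$ requires $n=0$. Its curves have degree zero against the hyperplane class, so they are covers of $C_j$, and (G3) applies.

Extend $I_{g,\beta}$ to untwisted insertions of degree at most two by the rules in (G1). For all insertions and all $\beta\ne0$ we obtain
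\begin{equation}\label{eq:M}
\langle\vec\alpha\rangle^M_{g,\beta}=I_{g,\beta}(\vec\alpha)+b_g\sum_{\substack{j,\ d>0\\ d\gamma_j=\beta}}d^{\,2g-3+n}\prod_i(\alpha_i\cdot\gamma_j).
\end{equation}
On $M^+$ the term $I_{g,\beta}(\vec\alpha)$ is the same, and $\gamma_j$ is replaced by $-\gamma_j$. Since $(-1)^n=-(-1)^{2g-3+n}$, this gives
\begin{equation}\label{eq:Mplus}
\langle\phi\vec\alpha\rangle^{M^+}_{g,\beta}=I_{g,\beta}(\vec\alpha)-b_g\sum_{\substack{j,\ d<0\\ d\gamma_j=\beta}}d^{\,2g-3+n}\prod_i(\alpha_i\cdot\gamma_j).
\end{equation}

\section{Proofs of the main theorems}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Part (1) is Proposition~\ref{prop:global}(1).

For (2), the classes $\gamma_j$ are nonzero because the $C_j$ have positive area. Subtracting \eqref{eq:Mplus} from \eqref{eq:M} gives the terms of \eqref{eq:main} with $d\ne0$. Equation \eqref{eq:zero} gives the term with $d=0$.

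For (3), $X^+$ is an orbifold because it has the same singularities as $X$. The families $\cX$ and $\cX^+$ are then trivial as families of smooth orbifolds. Choose trivializations that extend the product structure on $Z^{\out}\times B$, and use them to identify $M=X$ and $M^+=X^+$. Then $\phi$ commutes with restriction to $Z^{\out}$ and with extension by zero from its interior. Since $f^{-1}(\Sigma)$ has real dimension at most two, the first property determines $\phi$ in untwisted degrees at most two. The second determines it in the remaining untwisted degrees. So $\phi$ is the usual identification.

Let $K\subset H_2(X)$ be the span of the curves contracted to $Z$. The $C_j$ lie in a neighbourhood that retracts onto $f^{-1}(\Sigma)$, so $\gamma_j\in K$. The form $f^*\Omega$ is closed on $\cX$, so $[\omega_N]=f^*[\omega]$ vanishes on $K$. Now \eqref{eq:energy} and \eqref{eq:M} give \eqref{eq:ruan}.

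The same formula holds on $X^+$ with the classes $-\gamma_j$. The two rational functions agree by \eqref{eq:zero} and the identity
\[
\frac{q}{1-q}+\frac{q^{-1}}{1-q^{-1}}=-1 .
\]
As $\phi$ preserves the pairing, it is a ring isomorphism.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
A crepant birational map between projective threefolds with $\Q$-factorial terminal singularities is a composition of flops \cite[Theorem~4.6]{Ka}. Any birational map between minimal models is crepant \cite[Lemma~4.4]{Ka}.

Let $X_i\to Z_i\leftarrow X_{i+1}$ be one of these flops. The projective threefold $Z_i$ is terminal, since the contraction is small and crepant. Give it a K\"ahler form. Let $\eta$ be the class of a relatively ample divisor on $X_i$ whose transform on $X_{i+1}$ is relatively anti-ample. This makes the diagram a flop in the sense of Section~\ref{sec:def}.

Taking $\sigma$ to be a global K\"ahler form shows that some adapted form on $X_i$ is K\"ahler, and likewise on $X_{i+1}$. The K\"ahler forms are a convex set. So, by Lemma~\ref{lem:smooth}(2), the class $X_i^{\sm}$ does not depend on the contraction used. Theorem~\ref{thm:A}(2), deformation invariance and transitivity now give a quantum equivalence. Lemma~\ref{lem:cont} gives the last assertion.
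\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
By Proposition~\ref{prop:global}(2), $Z^{\sm}=N^{\sm}$. By Lemma~\ref{lem:smooth}(2), we may use the form $\omega_N'$ of Section~\ref{sec:cut}.

After a unitary change of coordinates, a node is $\{\sum w_i^2=0\}$. Consider the map $w=x+iy\mapsto(x/|x|,|x|y)$. For $t>0$ it identifies $\{\sum w_i^2=t\}$ symplectically with $T^*S^3$. It also identifies the punctured node with the complement of the zero section. So $N^{\sm}$ is obtained from $U$ by inserting a Lagrangian three-sphere at each node, as in \cite{STY}.

The map $\pi:H_2(M)=H_2(U)\to H_2(N^{\sm})$ is therefore onto. Its kernel is spanned by the linking two-spheres, whose classes are $\pm\gamma_j$.

Define $\psi$ as follows. On twisted sectors it is the identity. In untwisted degree $i\le2$ it is restriction to $H^i(U)=H^i(M)$. In untwisted degree $i\ge4$ it is any linear section of the surjection $H^i(M)=H^i_c(U)\to H^i(N^{\sm})$.

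Cut $N^{\sm}$ along the hypersurfaces of Section~\ref{sec:cut}. The outer pair is again $(Y,E)$. The circle action is the normalized geodesic flow, so each inner piece is a smooth quadric threefold $Q$ with hyperplane section $E_j$. We have $c_1(Q)=3[E_j]$ and $H_2(Q\setminus E_j)=0$. The argument of Section~\ref{sec:nonzero} gives the finite sum
\[
\langle\vec\alpha\rangle^{N^{\sm}}_{g,\beta}=\sum_{\pi(\beta')=\beta}I_{g,\beta'}(\psi\vec\alpha).
\]
Since $\beta\ne0$, no $\beta'$ in this sum is a multiple of a $\gamma_j$. By \eqref{eq:M}, each term equals $\langle\psi\vec\alpha\rangle^M_{g,\beta'}$.
\end{proof}

\section{Examples, and the role of the terminal hypothesis}

\begin{example}
For $W_r$, the deformation is $xy=(z^r+s)^2-t^2$. Its $r$ nodes form one free orbit, so there is one wall. The exceptional curve on the cover maps with degree $r$ onto the exceptional curve $C$ of $X$. Hence the wall is $r[C]$. The local genus $g$ invariant in class $mr[C]$ is $b_gm^{2g-3}$, and it vanishes in the other positive multiples of $[C]$. For $g=0$ this recovers the value $1/m^3$ of \cite{CLZZ}.
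\end{example}

\begin{example}
Consider the terminal germ of type $cAx/4$ given by
\[
\{uv=(t-z^4)\,t\,(t+z^4)\}/\mu_4,\qquad (u,v,z,t)\mapsto(iv,iu,iz,-t).
\]
The closure of the graph of $([u:t-z^4],[t+z^4:v])$ is an equivariant small resolution of the cover. The generator exchanges its two exceptional curves. Each maps with degree two onto the single exceptional curve $C$ of the quotient orbifold. An equivariant deformation is
\[
uv=(t-z^4-a-bz^2)(t+2bz^2)(t+z^4+a-bz^2).
\]
For general $(a,b)$, each pair of factors has four common zeros. This gives twelve nodes in three free orbits. The walls are $2[C]$, $2[C]$ and $4[C]$.
\end{example}

For non-terminal orbifolds, the expected comparison involves a nontrivial change of variables; see \cite{Co,CIJ}. The following elementary example shows that a formula like \eqref{eq:main} cannot hold there.

\begin{prop}\label{prop:sharp}
There is a flop $X\dashrightarrow X^+$ of projective threefolds with isolated Gorenstein cyclic quotient singularities, and there are classes $\alpha_1,\alpha_2,\alpha_3\in H^2_{CR}(X)$, with the following property. Identify $H_2(X)$ with $H_2(X^+)$ through the common open set. Then for any $\alpha_i^+\in H^*_{CR}(X^+)$, no nonzero finite sum $\Theta=\sum\theta_\beta q^\beta$ annihilates
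\[
\langle\alpha_1,\alpha_2,\alpha_3\rangle^X_0-\langle\alpha^+_1,\alpha^+_2,\alpha^+_3\rangle^{X^+}_0 .
\]
\end{prop}

\begin{proof}
Let $V$ be the affine quotient of $\C^4$ by $\C^*$ with weights $(1,7,-3,-5)$. It is smooth away from its vertex. Let $Z$ be a projective compactification with no other singular point. The two GIT quotients are
\[
\OO(-3)\oplus\OO(-5)\to C=\PP(1,7),\qquad \OO(-1)\oplus\OO(-7)\to C^+=\PP(3,5).
\]
Since the weights sum to zero, they define a flop $X\to Z\leftarrow X^+$. The singular points are $\frac17(1,2,4)$ on $X$, and $\frac13(1,1,1)$ and $\frac15(1,1,3)$ on $X^+$.

Let $D$ be the closure of the divisor of the first coordinate. Then $D\cdot C=1/7$ and $D\cdot C^+=-1/15$. Both curve classes span the image of the second homology of the link of the vertex. So $[C]=15e$ and $[C^+]=-7e$ for some $e\in H_2(X)$.

A one-pointed genus zero stable map of class $[C]$ is an isomorphism onto $C$, marked at the orbifold point. It is rigid and unobstructed, because $\OO(-3)$ and $\OO(-5)$ have no cohomology on $\PP(1,7)$. So $\langle\alpha_1\rangle^X_{0,[C]}\ne0$ for the class $\alpha_1$ of the corresponding twisted sector, which has age one. Take $\alpha_2=\alpha_3=D$. By (G1), the three-point invariant in class $[C]$ is nonzero.

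Let $a_m$ be the coefficient of $q^{me}$ in the difference of the two series. The orbifold $X$ contributes only for $m\ge0$, and $X^+$ contributes only for $m\in7\Z$. So the sequence $(a_{15+105k})_{k\in\Z}$ vanishes for $k<0$ and is nonzero at $k=0$.

Suppose that some $\Theta\ne0$ annihilates the difference. Grade by the pull-back of an ample class on $Z$. The difference lies in nonnegative degrees, and its degree zero part is $\sum a_mq^{me}$. The lowest degree part of $\Theta$ annihilates this series. Splitting that part into cosets of $\Z e$ shows that $(a_m)_{m\in\Z}$ satisfies a nontrivial linear recurrence with constant coefficients. Then so does $(a_{15+105k})_{k\in\Z}$. But such a sequence is zero if it vanishes for all $k<0$. This is a contradiction.
\end{proof}

\end{document}
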